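\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathrm{x}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lf}{\mathcal{L}_{\rm fast}}
\newcommand{\Ls}{\mathcal{L}_{\rm slow}}
\newcommand{\La}{\mathcal{L}_{\rm avg}}

\begin{document}

\title{A short proof of averaging in a stochastic Lotka-Volterra system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a population whose individuals move cyclically through three states and whose densities oscillate rapidly. Barr\'e, Fernandez and Panel proved that the product of the densities is described, in the large population limit, by a one-dimensional stochastic differential equation. Their proof has to control the oscillations up to the boundary of phase space, where the period diverges. We give a short and self-contained proof of their theorem, for all values of the parameter, in which this control is not needed. Averaging is carried out only for test functions that are constant near the ends of the interval, by means of an explicit corrector. The equation is then recovered on the whole interval by a cutoff applied to the limit process.
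\end{abstract}

\section{Introduction}
In many stochastic models of cyclic competition, the deterministic large population limit has a conserved quantity and a continuum of periodic orbits. Finite populations wander slowly from one orbit to another, and this motion governs long-term events such as extinction. The natural way to describe it is to average over the oscillations, as in the theory of randomly perturbed Hamiltonian systems \cite{FW}. For the rock-paper-scissors game, the averaged equation was derived in the physics literature by Dobrinevski and Frey \cite{DF}. Averaging theorems for other oscillating particle systems were proved by Dai Pra and Tovazzi \cite{DT} and by Aleandri and Minelli \cite{AM}.

This note concerns the system studied by Barr\'e, Fernandez and Panel \cite{BFP}. There are $N$ particles on $\Z_3=\Z/3\Z$, and each particle at $i$ moves to $i+1$ at rate $a+N_{i+1}$, where $a\geq 0$ is a parameter and $N_{i+1}$ is the occupation number of the target. The densities $x_i=N_i/N$ turn at a speed of order $N$ along the level curves of $z=x_1x_2x_3$. The main result of \cite{BFP} (Theorem \ref{MAIN} below) identifies the limits of $z$ as solutions of an explicit stochastic differential equation on $[0,\frac1{27}]$.

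The difficulty is that the period of the oscillations diverges as $z\to0$, and that the limit process reaches $0$ when $a<1$. In \cite{BFP}, the particle system is compared with the deterministic flow on time windows of length $(\log\log N)/N$. The errors are collected in a telescopic sum, with the help of an extension of Skorokhod's representation theorem, and the passages near the edges and vertices of the simplex are estimated separately. Uniqueness for the limit equation is obtained from Feller's classification and sharp asymptotics of the period. We do not know of a later proof.

Our argument needs none of these steps. It rests on the observation that the test functions which are constant near $0$ and $\frac1{27}$ already suffice to identify the equation (Proposition \ref{SDE}). At $0$ the reason is that the squared diffusion coefficient is $O(z)$, so that cutting off a test function at scale $\epsilon$ produces a bounded error which tends to zero pointwise. The other end is never visited. Such test functions only see a compact annulus of periodic orbits, and there averaging reduces to one integration in the polar angle (Proposition \ref{CORRECTOR}).

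The theorem, the averaged generator and the compactness-uniqueness scheme are those of \cite{BFP}, although no result of that paper is used. The tools are classical. The corrector is an instance of the perturbed test function method of Kurtz \cite{K73} and Papanicolaou, Stroock and Varadhan \cite{PSV}. The divergence form of the generator in terms of area and period is familiar from \cite[Chap.\ 8]{FW}. Lemma \ref{BOUNDARY} is Khasminskii's Lyapunov function test \cite{Kh}, and cutoffs are a common device for degenerate diffusions. Our contribution is to combine them so that the dynamics near the boundary drops out of the proof. For $0<a<1$, it is suggested in \cite{BFP} that the limit is instantaneously reflected at $0$. That question is not part of the theorem and we do not address it.

\section{Definitions and preliminary results}
\subsection{The particle system and its generator}
Let $S=\{\x=(x_1,x_2)\in(\R^+)^2 : x_1+x_2\leq1\}$, write $x_3=1-x_1-x_2$, and read all indices in $\Z_3$. The vertices of $S$ are $\mathrm{v}_1=(1,0)$, $\mathrm{v}_2=(0,1)$ and $\mathrm{v}_3=(0,0)$, and we put $\mathrm{u}_i=\mathrm{v}_{i+1}-\mathrm{v}_i$. Given $a\geq0$, the process $X_N$ is the Markov chain on $S_N=S\cap\frac1N\Z^2$ with generator
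\[
L_Ng(\x)=\sum_{i\in\Z_3}\lambda_i(\x)\left(g(\x+\tfrac{\mathrm{u}_i}{N})-g(\x)\right),\qquad \lambda_i(\x)=Nx_i(a+Nx_{i+1}).
\]
The slow variable is $Z_N(t)=z(X_N(t))$, where $z(\x)=x_1x_2x_3$. It takes values in the closure $\bar I$ of $I=(0,\frac1{27})$. We also use the letter $z$ for a point of $\bar I$.

Let $F_i=x_i(x_{i-1}-x_{i+1})$, let $F=(F_1,F_2)$, and introduce the polynomials
\[
p=-\sum_ix_{i+1}F_i=\sum_ix_ix_{i+1}^2-3z\qquad\text{and}\qquad q=\sum_ix_iF_{i+1}=\sum_ix_i^2x_{i+1}-3z.
\]
For $g\in C^\infty(S)$ and $f\in C^\infty(\bar I)$, we set
\[
\Lf g=F\cdot\nabla g\qquad\text{and}\qquad \Ls(f\circ z)=(ap-3z)f'(z)+\tfrac12z(p+q)f''(z).
\]
Throughout, the constants in $O(\cdot)$ may depend on $a$ and on the test functions, but not on $N$ or $\x$.

\begin{Lem}\label{TAYLOR}
On $S_N$, we have $L_Ng=N\Lf g+O(1)$ and $L_N(f\circ z)=\Ls(f\circ z)+O(\frac1N)$.
\end{Lem}
\noindent
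{\sl Proof:} The first estimate is Taylor's formula, because $\lambda_i=N^2x_ix_{i+1}+O(N)$ and $\sum_ix_ix_{i+1}\mathrm{u}_i=F$. For the second one, the $i$-th jump changes $z$ by $\Delta_i=\frac1Nx_{i-1}(x_i-x_{i+1}-\frac1N)$. Since $\sum_i(x_i-x_{i+1})=0$, we get
\begin{align*}
\sum_i\lambda_i\Delta_i&=\sum_i(ax_{i-1}x_i+Nz)(x_i-x_{i+1}-\tfrac1N)=ap-3z+O(\tfrac1N),\\
\sum_i\lambda_i\Delta_i^2&=z\sum_ix_{i-1}(x_i-x_{i+1})^2+O(\tfrac1N)=z(p+q)+O(\tfrac1N).
\end{align*}
As $\sum_i\lambda_i|\Delta_i|^3=O(\frac1N)$, it remains to expand $f$ to second order. \hfill$\Box$

\subsection{The deterministic dynamics in polar coordinates}
Let $(r,\theta)$ be polar coordinates in the $(x_1,x_2)$-plane, centred at $\mathrm{c}=(\frac13,\frac13)$, and let $U={\rm Int}(S)\setminus\{\mathrm{c}\}$.

\begin{Lem}\label{POLAR}
(i) The map $(z,\theta)$ is a $C^\infty$ diffeomorphism from $U$ onto $I\times\R/2\pi\Z$. In these coordinates, the equation $\dot\x=F(\x)$ reads $\dot z=0$, $\dot\theta=\omega(z,\theta)$, with $\omega$ smooth and positive.

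\noindent
(ii) Each level set $z\in I$ is therefore a periodic orbit. Its period $T(z)=\int_0^{2\pi}d\theta/\omega$ and the area $\A(z)$ that it encloses are smooth and positive on $I$, and
\[
\A'=-T,\qquad \A(z)\leq\min\left\{\tfrac12,\,18\pi(\tfrac1{27}-z)\right\}.
\]
\end{Lem}
\noindent
{\sl Proof:} Let $e=\sum_ix_ix_{i+1}=z\sum_i1/x_i$. The inequality between arithmetic and harmonic means gives $e>9z$ on $U$. Hence
\[
r\,\partial_rz=z\sum_i\frac{x_i-\frac13}{x_i}=3z-\frac e3<0,
\]
and $z$ decreases from $\frac1{27}$ to $0$, with non-zero derivative, along every segment from $\mathrm{c}$ to $\partial S$. So $(z,\theta)$ is a diffeomorphism. From $F=(\partial_{x_2}z,-\partial_{x_1}z)$, we obtain $\dot z=0$ and $\dot\theta=-\partial_rz/r>0$, which proves {\em (i)}.

Now regard $r$ as a function of $(z,\theta)$. Then $r\,\partial_zr=-1/\omega$, and differentiating $\A=\frac12\int_0^{2\pi}r^2d\theta$ yields $\A'=-T$. Finally, $S$ has area $\frac12$, and $r^2\leq\sum_i(x_i-\frac13)^2=\frac23-2e\leq18(\frac1{27}-z)$. \hfill$\Box$

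\subsection{The averaged generator}
Denote by $\langle h\rangle_z=\frac1{T(z)}\int_0^{2\pi}\frac h\omega\,d\theta$ the time average of a function $h$ over the orbit of level $z\in I$, and let $m=\A/T$. The orbits run counterclockwise, and $dx_i\wedge dx_{i+1}=dx_1\wedge dx_2$ for every $i$. By Green's formula, $\oint x_i\,dx_{i+1}=-\oint x_{i+1}\,dx_i=\A$. Consequently $m(z)=-\langle x_{i+1}\dot x_i\rangle_z$, which is the definition of $m$ in \cite{BFP}, and
\[
\langle p\rangle_z=\langle q\rangle_z=3m(z).
\]
In particular, $m$ is bounded on $I$, in addition to being smooth and positive. The averaged generator $\La f(z)=\langle\Ls(f\circ z)\rangle_z$ is thus given by
\begin{equation}\label{LAVG}
\La f=3(am-z)f'+3zmf''=\frac{3z^{1-a}}{T}\left(z^a\A f'\right)',\qquad z\in I,
\end{equation}
where the last equality uses $\A'=-T$. We set $m(0)=m(\frac1{27})=0$, and we use the first expression in \eqref{LAVG} to define $\La f$ on all of $\bar I$.\footnote{This is the extension by continuity, as in \cite{BFP}, although the proofs below do not use this fact. As $z\to\frac1{27}$, the orbits shrink to $\mathrm{c}$, where $q$ vanishes. On any orbit, some coordinate takes both the value $\frac13$ and a value at most $z^{1/3}$. Since $|\dot x_i|\leq x_i$, this gives $T(z)\geq-\ln(3z^{1/3})$, and so $m(0^+)=0$.}

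\subsection{The limit equation and its test functions}
Fix $z_0\in I$. We consider the $\bar I$-valued solutions, for $t\in\R^+$, of
\begin{equation}\label{EQ}
dZ(t)=b(Z(t))\,dt+\sigma(Z(t))\,dW(t),\qquad Z(0)=z_0,
\end{equation}
where $b(z)=3(am(z)-z)$, $\sigma(z)=\sqrt{6zm(z)}$ and $W$ is a Brownian motion.

Let $\C$ be the set of functions $f\in C^\infty(\bar I)$ that are constant near each end of $\bar I$. We say that a continuous adapted $\bar I$-valued process $Z$ with $Z(0)=z_0$ solves the {\em interior martingale problem} if
\[
M^f(t)=f(Z(t))-\int_0^t\La f(Z(s))\,ds
\]
is a martingale for every $f\in\C$. By It\^o's formula, this holds for every weak solution of \eqref{EQ}. Our aim in this section is to prove the converse.

\begin{Lem}\label{BOUNDARY}
Almost surely, a solution of the interior martingale problem never visits $\frac1{27}$. If $a\geq1$, it never visits $0$ either.
\end{Lem}
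\noindent
{\sl Proof:} Choose $\chi\in\C$ with $(z-z_0)\chi(z)\geq0$ on $\bar I$, such that $\chi(\frac1{27})=1$, and such that $\chi(0)=-1$ if $a\geq1$ and $\chi(0)=0$ if $a<1$. Let
\[
V(z)=\int_{z_0}^z\frac{\chi(y)}{y^a\A(y)}\,dy\in[0,+\infty].
\]
By the bounds on $\A$ in Lemma \ref{POLAR}, $V$ tends to $+\infty$ at $\frac1{27}$, and also at $0$ if $a\geq1$. If $a<1$, it is constant near $0$. By \eqref{LAVG}, the function $\La V=3z^{1-a}\chi'/T$ is continuous with compact support in $I$, so it is bounded by some $K$.

Given $k>0$, let $\tau_k=\inf\{t:V(Z(t))\geq k\}$. Take a smooth $\varphi$ which is the identity on $[0,k+1]$ and is constant on $[k+2,+\infty]$. Then $\varphi\circ V$ belongs to $\C$ and equals $V$ on $\{V<k+1\}$. Stopping $M^{\varphi\circ V}$ at $\tau_k$ gives
\[
k\,\mathbb{P}(\tau_k\leq t)\leq\E\,V(Z(t\wedge\tau_k))\leq Kt.
\]
Letting $k\to\infty$, we see that a.s.\ $V(Z(t))$ is finite for all $t$. \hfill$\Box$

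\begin{Pro}\label{SDE}
(i) For every $a\geq0$, any solution of the interior martingale problem is a weak solution of \eqref{EQ}.

\noindent
(ii) If $a=0$ or $a\geq1$, uniqueness in law holds for \eqref{EQ}.
\end{Pro}
\noindent
{\sl Proof:} {\em (i)} Suppose first that $f\in C^\infty(\bar I)$ is constant near $\frac1{27}$. Let $\eta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,+\infty)$, and put $f_\epsilon(z)=f(0)+\int_0^z\eta(y/\epsilon)f'(y)\,dy$. Then $f_\epsilon\in\C$, we have $f_\epsilon\to f$ uniformly as $\epsilon\to0$, and
\[
\La f_\epsilon(z)=\eta(\tfrac z\epsilon)\,\La f(z)+3m(z)\,\tfrac z\epsilon\,\eta'(\tfrac z\epsilon)\,f'(z).
\]
The right hand side is bounded uniformly in $\epsilon$ and $z$, because $m$ and $u\mapsto u\eta'(u)$ are bounded. It equals $\La f(z)$ when $z\geq2\epsilon$, and also when $z=0$, where both quantities vanish. So $\La f_\epsilon\to\La f$ boundedly and pointwise on $\bar I$. By dominated convergence, $M^{f_\epsilon}(t)\to M^f(t)$ in $L^1$ for every $t$, and $M^f$ is a martingale.

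An arbitrary $f\in C^\infty(\bar I)$ coincides on $[0,\frac1{27}-\delta]$, for any $\delta>0$, with a function of the previous kind. By Lemma \ref{BOUNDARY}, the exit time from this interval tends to infinity a.s.\ as $\delta\to0$. Hence $M^f$ is a local martingale. It is classical \cite[Prop.\ 5.4.6]{KS} that a continuous process for which this holds with $f(z)=z$ and $f(z)=z^2$ satisfies \eqref{EQ}, for some Brownian motion defined on an extension of the probability space.

{\em (ii)} Pathwise uniqueness implies uniqueness in law by the Yamada-Watanabe theorem \cite[Prop.\ 5.3.20]{KS}, so consider two solutions driven by the same $W$. As $b$ and $\sigma$ are locally Lipschitz on $I$, they coincide until they leave $I$ \cite[Thm.\ 5.2.5]{KS}. If $a\geq1$, this never happens, by Lemma \ref{BOUNDARY}. If $a=0$, it can only happen at $0$. In that case $b\leq0$, so both solutions are non-negative supermartingales, and they stay at $0$ once they have reached it. \hfill$\Box$

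\section{Main result: The averaging theorem}
For a time interval $J$, let $\D(J,\bar I)$ be the space of c\`adl\`ag paths from $J$ to $\bar I$, with the Skorokhod topology. The following statement is Theorem 3.1 in \cite{BFP}.

\begin{Thm}\label{MAIN}
Let $a\geq0$ and $t_0>0$, and suppose that $Z_N(0)$ converges in law to $z_0\in I$. Then the laws of the processes $Z_N$ are relatively compact on $\D([0,t_0],\bar I)$, and every limit point is the law of a weak solution of \eqref{EQ}. If $a=0$ or $a\geq1$, the whole sequence converges in law to the unique weak solution.
\end{Thm}
\noindent
We shall work in $\D(\R^+,\bar I)$. This is enough because the limits turn out to be continuous, and restriction to $[0,t_0]$ is continuous at continuous paths. The only property of the chain that we use, besides Lemma \ref{TAYLOR} and the size of the jumps, is Dynkin's formula: for every $g:S_N\to\R$, the process $g(X_N(t))-\int_0^tL_Ng(X_N(s))\,ds$ is a martingale.

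\subsection{Compactness}
According to Aldous' criterion \cite[Thm.\ 16.10]{B}, the uniformly bounded sequence $\{Z_N\}$ is tight provided that $Z_N(\tau_N+\delta_N)-Z_N(\tau_N)\to0$ in probability, for all uniformly bounded stopping times $\tau_N$ and all $\delta_N\downarrow0$. By Lemma \ref{TAYLOR}, both $L_Nz$ and $L_N(z^2)$ are $O(1)$. Therefore
\[
\E\left(Z_N(\tau_N+\delta_N)-Z_N(\tau_N)\right)^2=\E\int_{\tau_N}^{\tau_N+\delta_N}\left(L_N(z^2)-2Z_N(\tau_N)L_Nz\right)(X_N(s))\,ds=O(\delta_N),
\]
and tightness follows. The jumps of $Z_N$ are $O(\frac1N)$, so every limit point has continuous paths \cite[Thm.\ 3.10.2]{EK}.

\subsection{Construction of the corrector}
\begin{Pro}\label{CORRECTOR}
For every $f\in\C$, there exists $g\in C^\infty(S)$ such that, on $S_N$,
\[
L_N\left(f\circ z-\tfrac1Ng\right)=(\La f)\circ z+O(\tfrac1N).
\]
\end{Pro}
\noindent
{\sl Proof:} The function $h=\Ls(f\circ z)-(\La f)\circ z$ is smooth on $U$ and vanishes outside $\{\x\in S:z(\x)\in{\rm supp}\,f'\}$, which is a compact subset of $U$. By definition of $\La$, we have $\langle h\rangle_z=0$ for all $z\in I$. It follows that
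\[
g(z,\theta)=\int_0^\theta\frac{h(z,\theta')}{\omega(z,\theta')}\,d\theta'
\]
is $2\pi$-periodic in $\theta$. By Lemma \ref{POLAR}, this formula defines a smooth function on $U$, supported in the same compact set, and we extend it by zero to $S$. Then $\Lf g=\omega\,\partial_\theta g=h$ on $U$, and $\Lf g=0=h$ elsewhere. Lemma \ref{TAYLOR} now gives $L_N(f\circ z-\frac1Ng)=\Ls(f\circ z)-h+O(\frac1N)$, as claimed. \hfill$\Box$

\subsection{Passage to the limit, end of the proof of Theorem \ref{MAIN}}
Let $Z$ be the limit in law of a subsequence of $\{Z_N\}$. It is continuous and starts from $z_0$. Given $f\in\C$, times $s_1,\dots,s_k\leq s<t$ and a continuous function $\Phi$ on $\bar I^k$, define for $w\in\D(\R^+,\bar I)$
\[
\Psi(w)=\left(f(w(t))-f(w(s))-\int_s^t\La f(w(u))\,du\right)\Phi(w(s_1),\dots,w(s_k)).
\]
Dynkin's formula for the function $f\circ z-\frac1Ng$ of Proposition \ref{CORRECTOR} shows that $\E\,\Psi(Z_N)=O(\frac1N)$. Since $f\in\C$, the function $\La f$ is continuous on $\bar I$, so $\Psi$ is bounded and is continuous at every continuous path. Hence $\E\,\Psi(Z)=0$. This means that $Z$ solves the interior martingale problem in its own filtration.

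By Proposition \ref{SDE} {\em (i)}, $Z$ is a weak solution of \eqref{EQ}. If $a=0$ or $a\geq1$, Proposition \ref{SDE} {\em (ii)} shows that the tight sequence $\{Z_N\}$ has a single limit point, and so it converges. Theorem \ref{MAIN} is proved. \hfill$\Box$

\end{document}
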